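\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[title]{appendix}
\usepackage{amsmath,amssymb,amsthm,times,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\let\emptyset\varnothing
\renewcommand{\qedsymbol}{$\blacksquare$}

\title{Short Proofs on the Competitive Advantage\\
       of Huffman and Shannon-Fano Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A prefix code is competitively optimal for a source if, against every other
prefix code, its codeword is at least as likely to be the shorter one as the
longer one. Cover showed in 1991 that Huffman codes have this property for
dyadic sources. Congero and Zeger proved an asymptotic converse: for a randomly
chosen source, the probability that a Huffman code has the property tends to
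zero with the source size. We give a short proof of their theorem. Three linear
inequalities among any four symbol probabilities rule out every prefix code at
once, and a union bound finishes the argument. The proof uses no property of
Huffman codes and shows that the convergence is at least exponentially fast.
We also give short proofs of their two other general theorems:
(i) Huffman codes strictly competitively dominate Shannon-Fano codes for
non-dyadic sources; and
(ii) no prefix code has a competitive advantage of $\frac13$ or more over a
Huffman code.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Suppose two players each choose a prefix code for the same source, a symbol is
drawn, and the player with the shorter codeword wins. A Huffman code has the
least average length, but it may still lose this game more often than it wins.
Congero and Zeger~\cite{CZ} determined that, for large random sources, it
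almost always does so against a suitable opponent. They also found how large
the opponent's margin can be. The purpose of this paper is to prove their
results more simply.

The rest of this section fixes notation, reviews earlier work, and compares the
proofs. The main theorem is proved in full in Section~\ref{sec:converse}.
The three lemmas needed for the other two theorems are proved in the Appendix.

\subsection{Terminology}

A \textit{source} of size $n$ is given by an alphabet $S$ of $n$ symbols and
positive probabilities $P(x)$, $x\in S$, that sum to $1$. We take $n\ge2$,
since a source with one symbol is trivial. For $A\subseteq S$ we put
$P(A)=\sum_{x\in A}P(x)$. A \textit{power of two} is a number $2^i$ with
$i\in\mathbb{Z}$, and a source is \textit{dyadic} if each $P(x)$ is a power of
two.

All codes are binary prefix codes, and $l_C(x)$ is the length of the codeword
that $C$ assigns to $x$. The \textit{Kraft sum} of $C$ is
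$\sum_{x}2^{-l_C(x)}$. A code is \textit{expected length optimal} if it
minimizes the average length $\sum_x P(x)l_C(x)$. A \textit{Huffman code} is
built by repeatedly merging two least probable nodes. A \textit{Shannon-Fano
code} has the lengths $\lceil\log_2(1/P(x))\rceil$.

The sets of \textit{wins} and \textit{losses} of a code $C'$ against a code $C$
are
\begin{align}
W=\{x: l_{C'}(x)<l_C(x)\},\qquad L=\{x: l_{C'}(x)>l_C(x)\},
\end{align}
and the \textit{competitive advantage} of $C'$ over $C$ is $P(W)-P(L)$. If it
is positive, then $C'$ \textit{strictly competitively dominates} $C$. A code is
\textit{competitively optimal} if no code strictly competitively dominates it.

\subsection{Prior results}

We rely on two textbook facts. Only the first is needed for the main theorem.

\begin{lemma}[{Kraft, e.g., \cite[Theorem 5.2.1]{CT}}]
Integers $l(x)$, $x\in S$, are the codeword lengths of some prefix code if and
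only if $\sum_{x}2^{-l(x)}\le1$.
\label{lem:Kraft}
\end{lemma}

Since $|S|\ge 2$, this inequality itself forces each $l(x)$ to be positive.

\begin{lemma}[{e.g., \cite[Chapter 5]{CT}}]
Huffman codes are expected length optimal, and every expected length optimal
code has Kraft sum $1$. For a dyadic source, a Huffman code has the lengths
$\log_2(1/P(x))$.
\label{lem:Huffman}
\end{lemma}

In 1991, Cover~\cite{Cover} established the competitive optimality of Huffman
codes for dyadic sources. In 1992, Feder~\cite{Feder} obtained a version for
all sources in which the opponent is charged one extra bit.

In 1995, Yamamoto and Itoh~\cite{YI} exhibited a source of size $4$ with three
codes that dominate one another cyclically, as in Condorcet's voting paradox.
They showed that a competitively optimal code must be expected length optimal.
They also showed that a Huffman code is not competitively optimal if one of its
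nodes exceeds its sibling in probability by more than the probability of some
leaf below that node (see also \cite[Lemma 2.4]{CZ}).

In 2023, Congero and Zeger~\cite{CZ} proved the three theorems treated here,
and we know of no other proofs of them. Their proof of the asymptotic converse
\cite[Theorem 2.5]{CZ} waits until the random weights have visited $24$ fixed
intervals. It then uses the Huffman merging rule and the monotonicity of the
Huffman tree to locate three leaves on different rows, the lower two of which
together outweigh the highest. The extension from Huffman codes to all prefix
codes \cite[Corollary 2.7]{CZ} calls on further theorems from \cite{YI} and
\cite{Manickam}. Their other two proofs use the strong monotonicity of Huffman
codes~\cite{CZ2} and a series of lemmas that partition and enlarge sets of
symbols according to the binary digits of their Kraft sums.

\subsection{Summary of contributions}

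We prove the following.
\begin{enumerate}
\item[(1)] Four symbols whose probabilities satisfy three linear inequalities
exclude every competitively optimal code (Theorem~\ref{thm:four}).
\item[(2)] The asymptotic converse follows under its original hypotheses, for
all prefix codes, and with an exponential bound (Theorem~\ref{thm:main}). The
rate of convergence was raised as a question in \cite[Section 9]{CZ}.
\item[(3)] The comparison with Shannon-Fano codes and the $\frac13$ bound
follow from two elementary lemmas
(Theorems~\ref{thm:SF} and~\ref{thm:third}).
\end{enumerate}

Several ingredients are due to others. Waiting for fixed intervals to be
visited, and beating a code by means of three symbols of different lengths,
are both ideas from \cite{CZ}. Paying for one shortened codeword with a
codeword that is no longer and one light symbol is a variant of the sibling
criterion of \cite{YI}. What is new is that these two ways of beating a code
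are exhaustive on a suitable set of four symbols. Whenever the first is
unavailable the second applies, so no code tree has to be examined. The debts
of the later sections are noted where they arise.

\section{Asymptotic converse to Cover's theorem}
\label{sec:converse}

We begin with a deterministic obstruction. It applies, for example, to any
source that has four symbols with probabilities in the ratio $8:6:4:1$.

\begin{theorem}
If a source has distinct symbols $a,b,c,d$ such that
\begin{align}
P(a)>P(b)+P(d),\qquad P(b)>P(c)+P(d),\qquad P(b)+P(c)>P(a),
\label{eq:four}
\end{align}
then it has no competitively optimal prefix code.
\label{thm:four}
\end{theorem}

\begin{proof}
Let $C$ be any prefix code, and write $l=l_C$.

If $l(a)<l(b)<l(c)$, give $b$ the codeword of $a$, give $c$ the codeword of
$b$, and give $a$ the codeword of $c$. The advantage of the new code over $C$
is $P(b)+P(c)-P(a)>0$.

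Otherwise $l(x)\ge l(y)$ for $(x,y)=(a,b)$ or for $(x,y)=(b,c)$. Give $x$ the
length $l(x)-1$, give both $y$ and $d$ the length $l(d)+1$, and keep all other
lengths. The Kraft sum changes by $2^{-l(x)}-2^{-l(y)}\le0$, so by
Lemma~\ref{lem:Kraft} some prefix code has these lengths. That code wins on $x$
and can lose only on $y$ and $d$. Its advantage over $C$ is therefore at least
$P(x)-P(y)-P(d)>0$.
\end{proof}

The next theorem is the main result. It contains both Theorem 2.5 and
Corollary 2.7 of \cite{CZ}.

\begin{theorem}
Suppose $X_1,X_2,\dots$ are i.i.d.\ nonnegative random variables whose common
density is positive on $(0,\epsilon)$ for some $\epsilon>0$, and put
$S_n=X_1+\dots+X_n$. There is a constant $q>0$ such that the source
$\frac{X_1}{S_n},\dots,\frac{X_n}{S_n}$ has a competitively optimal prefix code
with probability at most $4(1-q)^n$. In particular, the probability that a
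Huffman code for this source is competitively optimal tends to $0$ as
$n\to\infty$.
\label{thm:main}
\end{theorem}

\begin{proof}
Let $\delta=\epsilon/8$, and let $q>0$ be the least of the probabilities that
$X_1$ lies in each of the four intervals
\begin{align}
(7\delta,8\delta),\qquad(5\delta,6\delta),\qquad
(3\delta,4\delta),\qquad(0,\delta).
\end{align}
By the union bound, except with probability at most $4(1-q)^n$, these intervals
contain terms $X_a,X_b,X_c,X_d$, respectively, of $X_1,\dots,X_n$. Then
\begin{align}
X_a>7\delta>X_b+X_d,\qquad X_b>5\delta>X_c+X_d,\qquad X_b+X_c>8\delta>X_a.
\end{align}
Dividing by $S_n$ gives \eqref{eq:four}, so Theorem~\ref{thm:four} applies.
\end{proof}

If the $X_i$ are exponential with mean one, then the source is uniformly
distributed on the probability simplex, that is, it has the \textit{flat
Dirichlet distribution} \cite[Chapter 11, Theorem 4.1]{Devroye}. Taking
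$\delta=\ln\frac87$ gives $q=e^{-7\delta}-e^{-8\delta}=7^7/8^8>0.049$, and hence
a quantitative form of \cite[Corollary 2.6]{CZ}.

\begin{corollary}
A source of size $n$ drawn from the flat Dirichlet distribution has a
competitively optimal prefix code with probability at most $4(0.951)^n$.
\end{corollary}

\section{Two lemmas for the remaining sections}
\label{sec:lemmas}

From now on we fix a source and a Huffman code $H$ for it, and write
\begin{align}
K(x)=2^{-l_H(x)},\qquad K(A)=\sum_{x\in A}K(x).
\end{align}
We call $K(A)$ the \textit{Kraft sum} of $A$. By Lemma~\ref{lem:Huffman},
$K(S)=1$.

The first lemma is a form of strong monotonicity~\cite{CZ2} that does not
require the Kraft sums to be powers of two (compare \cite[Lemma 3.6]{CZ}).
As in \cite{CZ2}, it is proved by an exchange of lengths.

\begin{lemma}
Let $A,B\subseteq S$. If $2K(A)\le K(B)$, then $P(A)\le P(B)$. If
$2K(A)<K(B)$, then $P(A)<P(B)$.
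\label{lem:exchange}
\end{lemma}

The second lemma is a standard fact about powers of two. It takes the place of
the Huffman-Kraft partitions of \cite{CZ}.

\begin{lemma}
Let $\kappa$ be a power of two and let $A\subseteq S$. If $K(A)\ge\kappa$ and
$K(x)<2\kappa$ for all $x\in A$, then some subset of $A$ has Kraft sum exactly
$\kappa$.
\label{lem:split}
\end{lemma}

\section{Huffman codes against Shannon-Fano codes}
\label{sec:SF}

This section proves \cite[Theorem 4.1]{CZ}. As in the original proof, we
compare $P$ with $K$ and extract from the wins a set whose Kraft sum is a power
of two. We then find a single loss that outweighs all the wins.

\begin{theorem}
A Huffman code strictly competitively dominates a Shannon-Fano code for the
same source exactly when the source is non-dyadic.
\label{thm:SF}
\end{theorem}

\begin{proof}
For a dyadic source the two codes have the same lengths, by
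Lemma~\ref{lem:Huffman}. Suppose the source is non-dyadic. The wins and losses
of the Shannon-Fano code against $H$ are
\begin{align}
W=\{x:P(x)\ge2K(x)\},\qquad L=\{x:P(x)<K(x)\},
\end{align}
and we must show that $P(W)<P(L)$. The functions $P$ and $K$ differ and both
sum to $1$, so $L\ne\emptyset$. We may therefore assume $W\ne\emptyset$.

Let $\kappa$ be the power of two with $\kappa\le K(W)<2\kappa$. By
Lemma~\ref{lem:split}, some $W_1\subseteq W$ has Kraft sum $\kappa$, and then
$2\kappa\le P(W_1)\le1$. Let $D=\{x:K(x)\le2\kappa\}$, which contains $W$.
Both $1$ and $K(S-D)$ are integer multiples of $2\kappa$, so $K(D)=2m\kappa$
for an integer $m\ge1$.

By repeated use of Lemma~\ref{lem:split}, the set $D-W_1$ splits into $m-1$
sets of Kraft sum $2\kappa$ and a nonempty remainder. By
Lemma~\ref{lem:exchange}, each of these $m-1$ sets has probability at least
$P(W_1)$. Hence
\begin{align}
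P(D)>mP(W_1)\ge2m\kappa=K(D),
\end{align}
so some $x\notin D$ satisfies $P(x)<K(x)$. Thus $x\in L$ and
$K(x)\ge4\kappa>2K(W)$, and Lemma~\ref{lem:exchange} gives
$P(W)<P(x)\le P(L)$.
\end{proof}

\section{The one-third bound for Huffman codes}
\label{sec:third}

This section proves \cite[Theorem 5.6]{CZ}. We follow \cite{CZ} in reducing to
sets with $K(W)<K(L)$ and in working inside sets whose Kraft sums are powers of
two. The original induction has to handle a whole run of common binary digits
of $K(W)$ and $K(L)$ in one step. We prove a stronger inequality, which allows
the digits to be removed one at a time.

Call $R\subseteq S$ a \textit{block} if $|R|\ge2$ and $K(R)$ is a power of two.
A \textit{half} of $R$ is a subset with Kraft sum $K(R)/2$, and a
\textit{quarter} is a subset with Kraft sum $K(R)/4$.

\begin{lemma}
Let $W$ and $L$ be disjoint subsets of a block $R$, with $K(W)<K(L)$. Then
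there are a half $B$ of $R$ and a set $Q\subseteq R$ with $K(Q)\le K(R)/4$ such
that
\begin{align}
3\bigl(P(W)-P(L)\bigr)<P(R)-2P(B)+2P(Q).
\label{eq:key}
\end{align}
Consequently, $3(P(W)-P(L))<P(R)$.
\label{lem:key}
\end{lemma}

\begin{theorem}
Every prefix code has competitive advantage strictly below $\frac13$ over every
Huffman code for the same source.
\label{thm:third}
\end{theorem}

\begin{proof}
Let $W$ and $L$ be the wins and losses of a code $C$ against $H$. We may assume
$W\ne\emptyset$. By Lemma~\ref{lem:Kraft},
\begin{align}
1\ge\sum_{x\in S}2^{-l_C(x)}
 \ge2K(W)+\bigl(1-K(W)-K(L)\bigr)+\sum_{x\in L}2^{-l_C(x)}.
\end{align}
So $K(L)\ge K(W)+\sum_{x\in L}2^{-l_C(x)}$. This shows first that
$L\ne\emptyset$, and then that $K(L)>K(W)$. Now apply Lemma~\ref{lem:key} with
$R=S$.
\end{proof}

The constant $\frac13$ is best possible, by the explicit sources of
\cite[Theorem 5.7]{CZ}.

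\section{Discussion}
\label{sec:discussion}

Four symbols are the fewest that can work in Theorem~\ref{thm:four}. Every
source of size $3$ has a competitively optimal code \cite[Theorem 7.1]{CZ}, so
no satisfiable condition on the ratios of three probabilities can exclude one.

The proof of Theorem~\ref{thm:main} uses the density only to ensure that the
$X_i$ are almost surely positive and that four intervals have positive
probability. The bound it gives is not claimed to be sharp. The simulations in
\cite[Section 8]{CZ} suggest much faster decay for the flat Dirichlet
distribution, and we have not determined the true rate.

\begin{appendices}
\section{Proofs of lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Suppose $2K(A)\le K(B)$. Starting from $l_H$, subtract $1$ on $A-B$ and add $1$
on $B-A$. The new lengths have Kraft sum
\begin{align}
1+K(A-B)-\tfrac12K(B-A)\le1+K(A)-\tfrac12K(B)\le1,
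\end{align}
so by Lemma~\ref{lem:Kraft} they belong to a prefix code. Its average length
exceeds that of $H$ by $P(B)-P(A)$, which is nonnegative because $H$ is
expected length optimal. If $2K(A)<K(B)$, the new code has Kraft sum below $1$.
By Lemma~\ref{lem:Huffman} it is then not expected length optimal, so
$P(B)-P(A)>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Each $K(x)$ with $x\in A$ is a power of two that is at most $\kappa$. Add these
numbers in nonincreasing order. Just before $K(x)$ is added, both $\kappa$ and
the running total are integer multiples of $K(x)$. The total therefore cannot
pass $\kappa$ without equaling it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
The last assertion follows from \eqref{eq:key}, because $P(Q)\le P(B)$ by
Lemma~\ref{lem:exchange}. We prove \eqref{eq:key} by induction on $|R|$.
Put $K(R)=4\kappa$ and $\Delta=P(W)-P(L)$.

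Each symbol of a block has a smaller Kraft sum than the block. So by
Lemma~\ref{lem:split}, any subset carrying at least half of a block's Kraft sum
contains a half of that block. In particular, every block splits into two
halves. If $W=\emptyset$, then $\Delta<0$, and we take $Q=\emptyset$ and let
$B$ be the less probable of two complementary halves of $R$. Assume now that
$W\ne\emptyset$.

\medskip
\textbf{Case 1: $K(L)\ge2\kappa$.}
Let $B\subseteq L$ be a half of $R$. Since $K(W)<K(L)$ and
$K(W)+K(L)\le4\kappa$, we have $K(W)<2\kappa$. So $W$ is a nonempty proper
subset of $R-B$. Hence $R-B$ is a block, and it splits into two quarters $Q,Q'$
of $R$. Lemma~\ref{lem:exchange} gives $P(Q')\le P(B)$, so
\begin{align}
\Delta<P(R)-2P(B)=P(Q)+P(Q')-P(B)\le P(Q).
\end{align}
Adding $\Delta<P(R)-2P(B)$ and $2\Delta<2P(Q)$ gives \eqref{eq:key}.

\medskip
\textbf{Case 2: $K(L)<2\kappa$ and $K(W)\ge\kappa$.}
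By Lemma~\ref{lem:split}, there are quarters $W_1\subseteq W$ and
$L_1\subseteq L$ of $R$. The set $R'=R-(W_1\cup L_1)$ has Kraft sum $2\kappa$
and contains $L-L_1$ as a nonempty proper subset, so it is a block. Apply the
induction hypothesis to $W-W_1$ and $L-L_1$ in $R'$, obtaining $B'$ and $Q'$.
Since $K(Q')\le\kappa/2$, Lemma~\ref{lem:exchange} gives $P(Q')\le P(L_1)$.
Therefore
\begin{align}
3\Delta&<3P(W_1)-3P(L_1)+P(R')-2P(B')+2P(L_1)\\
       &=P(R)-2P(B'\cup L_1)+2P(W_1),
\end{align}
which is \eqref{eq:key} with $B=B'\cup L_1$ and $Q=W_1$.

\medskip
\textbf{Case 3: $K(L)<2\kappa$ and $K(W)<\kappa$.}
If $K(L)>\kappa$, use Lemma~\ref{lem:split} to replace $L$ by a quarter of $R$
inside it. This increases $\Delta$ and preserves $K(W)<K(L)$, so we may assume
$K(W\cup L)<2\kappa$. Then $R-(W\cup L)$ contains a half of $R$. The
complementary half $R'$ contains the disjoint nonempty sets $W$ and $L$, so it
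is a block, and $3\Delta<P(R')$ by the induction hypothesis. Let $Q$ be the
more probable of two complementary halves of $R'$, and let $B$ be the less
probable of $R'$ and $R-R'$. Then $K(Q)=\kappa$ and
\[
3\Delta<P(R')\le2P(Q)\le P(R)-2P(B)+2P(Q).\qedhere
\]
\end{proof}
\end{appendices}

\begin{thebibliography}{9}

\bibitem{CZ}
S. Congero and K. Zeger,
``Competitive advantage of Huffman and Shannon-Fano codes'',
arXiv:2311.07009, November 2023.
Statement numbers refer to the revision of April 9, 2024.

\bibitem{CZ2}
S. Congero and K. Zeger,
``A characterization of optimal prefix codes'',
arXiv:2311.07007, November 2023.

\bibitem{Cover}
T. M. Cover,
``On the competitive optimality of Huffman codes'',
\textit{IEEE Transactions on Information Theory},
vol. 37, no. 1, pp. 172--174, January 1991.

\bibitem{CT}
T. M. Cover and J. A. Thomas,
\textit{Elements of Information Theory},
2nd edition, Wiley-Interscience, 2006.

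\bibitem{Devroye}
L. Devroye,
\textit{Non-Uniform Random Variate Generation},
Springer-Verlag, New York, 1986.

\bibitem{Feder}
M. Feder,
``A note on the competitive optimality of Huffman codes'',
\textit{IEEE Transactions on Information Theory},
vol. 38, no. 2, pp. 436--439, March 1992.

\bibitem{Manickam}
S. K. Manickam,
``Probability mass functions for which sources have the maximum minimum
expected length'',
\textit{National Conference on Communications (NCC)},
Bangalore, India, pp. 1--6, February 2019.

\bibitem{YI}
H. Yamamoto and T. Itoh,
``Competitive optimality of source codes'',
\textit{IEEE Transactions on Information Theory},
vol. 41, no. 6, pp. 2015--2019, November 1995.

\end{thebibliography}
\end{document}
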